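\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[subsection]{Remarks}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Axial minimal surfaces have helicoidal ends]
{A local proof that axial minimal surfaces in $\Sph^2\times\RR$ have helicoidal ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffman and White showed that the annular ends of a properly embedded minimal
surface in $\Sph^2\times\RR$ containing a vertical line are asymptotic to
helicoids, and that the only such annuli are the helicoids. We give a proof
that needs neither their convexity lemma nor any global compactness result.
\end{abstract}

\maketitle

\section{Introduction}

In $\RR^3$, the ends of a properly embedded minimal surface of finite topology
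are modeled on planes, catenoids and helicoids \cite{C,BB}.
The corresponding theory in $\Sph^2\times\RR$ was begun by Rosenberg \cite{R}.
Hoffman and White \cite{HW} determined the ends of the \emph{axial} surfaces,
those that contain a vertical line. There are axial examples of every genus
\cite{HTW}. Later, Hauswirth, Kilian and Schmidt \cite{HKS} classified all
properly embedded minimal annuli by methods of integrable systems. This covers
statement~(2) below, but by a much longer route.

The argument of \cite{HW} has two main steps. The first shows that the
oscillation of the polar angle at height $z$ is a strictly convex function
of $z$, except on a helicoid. The second applies this to a limit of vertical
translates of the end. That step is global. The limit has to be a properly
embedded annulus, attained with multiplicity one, and the oscillation has to
remain bounded and pass to the limit. So one needs an area bound in each slab
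and a reason why sheets cannot come together. These points are not spelled out
in \cite{HW}; estimates of this kind are proved in \cite{MR} and \cite{HKS}.

Here both steps are replaced by one observation. Map half of the end to the
plane by height and polar angle, so that half-helicoids become straight lines,
and lower a very large disk onto the image. Near the point of contact the
surface lies almost on one side of a minimal surface, which turns out to be a
half-helicoid. The maximum principle, applied on one small disk, then shows
that the surface is close to a helicoid at that height. No advance bound on
the area, the angle or the number of sheets is required.

The use of the polar angle, the comparison with half-helicoids, and the flux
argument for statement~(3) come from \cite{HW}; we prove what we need of them.
Choosing a point by touching with a large ball is a classical device, akin to
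Omori's maximum principle \cite{O}.

\subsection{Helicoids}
We take $\Sph^2$ to have radius one. Fix antipodal vertical lines $Z$ and
$Z^*$, the \emph{axes}, meeting $\{z=0\}$ at $O$ and $O^*$. In polar
coordinates about $Z$, the metric is $dr^2+\sin^2 r\,d\theta^2+dz^2$.
For $\kappa,b\in\RR$, the \emph{helicoid} $H(\kappa,b)$ is the minimal surface
\[
  Z\cup Z^*\cup\{\theta\equiv\kappa z+b \pmod \pi\},
\]
and $\{\theta=\kappa z+b\}$ is a \emph{half-helicoid}. A \emph{screw motion}
is an isometry that adds constants to $\theta$ and $z$. An end is
\emph{asymptotic} to a helicoid if, outside a compact set, it is the normal
graph over an end of the helicoid of a function that tends to zero together
with all its derivatives.

\begin{theorem}[Hoffman--White]\label{main}
Suppose that a connected, properly embedded minimal surface
$M\subset\Sph^2\times\RR$ has no boundary, has bounded curvature, and contains
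a vertical line. Then:
\begin{enumerate}
\item every annular end of $M$ is asymptotic to a helicoid;
\item $M$ is itself a helicoid if it is an annulus;
\item when the topology of $M$ is finite, both ends are asymptotic to
helicoids, and a rotation carries one of these helicoids to the other.
\end{enumerate}
\end{theorem}

\begin{remarks}
For finite topology the curvature bound is automatic \cite{MR}, but we do not
use this.

Apart from textbook facts (the interior and boundary maximum principles, unique
continuation, Schwarz reflection and interior estimates), we quote one result,
on which \cite{HW} also relies. It is Rosenberg's theorem \cite{R} that
\emph{a properly embedded minimal surface in $\Sph^2\times\RR$ is either a
horizontal sphere or has exactly two ends}. In the second case one end goes up
and the other goes down, since the harmonic function $z$ has no extremum.
\end{remarks}

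\section{A sliding lemma}

Let $M$ be as in Theorem~\ref{main}, with $Z\subset M$, and let $E$ be an
annular end. After a reflection, we may assume that $E$ goes up.

\subsection{Level curves and the second axis}\label{levels}
For large $c$, the set $\Gamma_c=M\cap\{z=c\}$ lies in the interior of $E$.
Because $z$ is harmonic, $\Gamma_c$ is a finite graph with at least four edges
at each critical point, and no compact region has its boundary in $\Gamma_c$.
In an annulus, this forces $\Gamma_c$ to be one simple closed curve on which
$\nabla z\ne0$. So we may take $E=M\cap\{z\ge z_0\}$, foliated by these curves.
By the divergence theorem, $\int_{\Gamma_c}|\nabla z|\,ds$ is independent
of $c$.

By Schwarz reflection, the half-turn $\rho$ about $Z$ preserves $M$. It
reverses the direction of $\Gamma_c$ at the point on $Z$, so it fixes exactly
one other point of $\Gamma_c$, and that point lies on $Z^*$. Thus the axes cut
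$E$ into two strips, which $\rho$ exchanges.

\subsection{The polar angle}\label{angle}
Let $D$ be the closure of one of these strips. Choose a branch of $\theta$ on
the strip. It extends continuously to $D$, its value on an axis being the angle
of the tangent half-plane. Let $\phi(c)$ be the oscillation of $\theta$ on
$D\cap\Gamma_c$.

If $M$ is an annulus, then \ref{levels} and these definitions apply to all of
$M$, with $c$ unrestricted.

\begin{lemma}\label{touch}
Let $\Sigma$ be a connected minimal surface that meets the axes only along
segments of its smooth boundary and carries a continuous branch of $\theta$.
Suppose that $\lambda\theta+\mu z$, where $(\lambda,\mu)\neq(0,0)$, has a local
maximum at a point $p$ interior to $\Sigma$ or to one of those segments. Then
$\lambda\theta+\mu z$ is constant on $\Sigma$.
\end{lemma}

\begin{proof}
The ambient level set of $\lambda\theta+\mu z$ at the maximum value is a
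half-helicoid or a horizontal sphere. It is therefore minimal, and $\Sigma$
touches it at $p$ from one side. If $p$ is on an axis, then $\lambda\ne0$, and
the two surfaces have the same boundary near $p$ and the same tangent
half-plane at $p$. Apply the interior or the boundary maximum principle, and
then unique continuation.
\end{proof}

In particular, for every affine function $\ell$ of $z$,
\begin{equation}\label{trap}
 \text{if $|\theta-\ell|\le\varepsilon$ on $D$ at two heights, then the same
 holds between them.}
\end{equation}

\subsection{Local limits}\label{limits}
Take points of $E$ whose heights tend to infinity, and move the $n$th point to
height $0$ by a screw motion. Write $p_n$, $E_n$ and $D_n$ for the images of
the point, of $E$ and of $D$. By the curvature bound, intrinsic disks of a
fixed radius in $E_n$ are graphs with uniformly bounded derivatives.
The Arzel\`a--Ascoli theorem, applied from disk to disk, gives a subsequence
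along which $(E_n,p_n)$ converges to a complete, simply connected, immersed
minimal surface $(S,p)$. This means only that each compact part of $S$ is a
smooth limit of immersions into $E_n$ taking $p$ to $p_n$. We call $S$ a
\emph{local limit}. It is not claimed to be proper or embedded, or to account
for all of $E_n$.

\begin{lemma}\label{close}
Suppose that an open part of $S$ lies in a helicoid $H=H(\kappa,b)$. Then, in a
slab about $\{z=0\}$, the surfaces $E_n$ converge to $H$ smoothly and with
multiplicity one. Moreover, the oscillation of $\theta$ on $D_n\cap\{z=0\}$
tends to zero.
\end{lemma}

\begin{proof}
By unique continuation, $S$ covers $H$. So the curves
$\gamma_n=E_n\cap\{z=0\}$, parametrized by arclength from $p_n$, converge
smoothly on compact intervals to the great circle $C=H\cap\{z=0\}$, traversed
periodically. On $H$ we have $|\nabla z|\ge(1+\kappa^2)^{-1/2}$, while
$\int_{\gamma_n}|\nabla z|\,ds$ is independent of $n$. Hence the $\gamma_n$
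have bounded length, and for large $n$ they are graphs over finite covers of
$C$. There is only one sheet, since otherwise the outermost sheet on one side
would be a closed proper subcurve of the simple curve $\gamma_n$.
Thus a fixed neighborhood of $\gamma_n$ in $E_n$ converges to $H$ as a single
graph. It contains the nearby level curves entirely, because they are connected.

Finally, write $\gamma_n$ as the normal graph over $C$ of $h_n(s)$, where $s$
is arclength from $O$. Then $h_n\to0$ in $C^1$ and $h_n(0)=h_n(\pi)=0$. So
$\tan(\theta-b)=\tan h_n(s)/\sin s$ tends to zero uniformly.
\end{proof}

\begin{lemma}\label{slide}
$\liminf_{c\to\infty}\phi(c)=0$.
\end{lemma}

\begin{proof}
The image $K$ of $D$ in the $(z,\theta)$-plane is compact over each compact
interval of heights. For large $n$, take a disk of radius $n$ centered on the
line $z=2n$, and lower it from $\theta=+\infty$ until it first touches $K$.
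The contact comes from a point of $D$ of height at least $n$. Apply
\ref{limits} to these points, choosing the screw motions so that
$z(p_n)=\theta(p_n)=0$. The center of the disk becomes $(n\mu_n,n\lambda_n)$,
where $\lambda_n^2+\mu_n^2=1$ and $\lambda_n\ge0$. Since the open disk misses
$K$,
\begin{equation}\label{disk}
   \lambda_n\theta+\mu_n z\le\frac{\theta^2+z^2}{2n}\qquad\text{on }D_n .
\end{equation}
We may assume that $(\lambda_n,\mu_n)\to(\lambda,\mu)$. Let $B_n$ be the
intrinsic disk in $E_n$ about $p_n$ of a small fixed radius, and let
$B\subset S$ be the limit of the $B_n$. We claim that $B$ contains a disk or
half-disk $\Sigma$ about $p$ on which $\lambda\theta+\mu z$ is largest at $p$.
If $p$ is not on an axis, this is just the limit of \eqref{disk}.

Suppose instead that $p$ is on an axis, say $p=O$. By the curvature bound, in a
fixed cylinder $U=\{r<\delta,\ |z|<\delta\}$ the component $A_n$ of $E_n\cap U$
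containing $Z\cap U$ is a graph with small slope and uniformly bounded
derivatives. It is $\rho$-invariant, so it has an equation
$\theta\equiv f_n(r,z)\pmod\pi$, where $f_n$ has uniformly bounded derivatives
up to $r=0$. We may assume that $B_n\subset U$. Then either $B_n\subset A_n$,
or $B_n$ is disjoint from $A_n$ and hence lies in $D_n$. Adding a multiple of
$\pi$ to $f_n$, we arrange that
\begin{equation}\label{wedge}
   f_n-\pi<\theta\le f_n\qquad\text{on } B_n\cap D_n,
\end{equation}
with $\theta=f_n$ in the first case. Since $\theta(p_n)=0$, a subsequence of
the $f_n$ converges smoothly to a function $f$ with $f(0,0)\ge0$.

The disk $B$ meets $A=\lim A_n$ at $O$ without crossing it, so the two agree
near $O$ by the maximum principle. Let $\Sigma$ be a small half-disk about $O$
in the half $\theta=f$ of $A$. In both cases, each point of
$\Sigma\setminus Z$ is a limit of points of $B_n\cap D_n$. At those points
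$\theta$ tends to $f$ modulo $2\pi$, and hence to $f$ itself by \eqref{wedge}.
Now \eqref{disk} gives $\lambda\theta+\mu z\le0$ on $\Sigma$, while the value
at $O$ is $\lambda f(0,0)\ge0$. This proves the claim.

By Lemma~\ref{touch}, $\lambda\theta+\mu z$ is constant on $\Sigma$. If
$\lambda$ were zero, $S$ would be a horizontal sphere, and the embedded surface
$E_n$ would cross the line $Z$ transversally at a point where it contains that
line. So $\lambda\neq0$ and $\Sigma$ lies in a helicoid. Lemma~\ref{close}
completes the proof.
\end{proof}

\section{The proof of Theorem~\ref{main}}

We begin with statement~(1). By Lemma~\ref{slide}, there are heights
$c_n\uparrow\infty$ such that $\varepsilon_n=\phi(c_n)\downarrow0$.
For $m<n$, let $\ell_{mn}$ be the affine function of $z$ that agrees with
$\theta$ at the points of $Z$ of heights $c_m$ and $c_n$. By \eqref{trap},
\[
  |\theta-\ell_{mn}|\le\varepsilon_m\qquad\text{on }D\cap\{c_m\le z\le c_n\}.
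\]
Fix $m$ and let $n\to\infty$. The $\ell_{mn}$ are bounded on $[c_m,c_{m+1}]$,
so a subsequence converges to an affine function $\ell_m$ with
$|\theta-\ell_m|\le\varepsilon_m$ for all $z\ge c_m$. If $k>m$, then
$|\ell_k-\ell_m|\le2\varepsilon_m$ on a half-line, so $\ell_k-\ell_m$ is a
constant of at most that size. Hence the $\ell_m$ converge uniformly to a
function $\kappa z+b$, and
\[
   \theta-\kappa z-b\to0\qquad\text{on $D$ as $z\to\infty$.}
\]
Since $E=D\cup\rho D$, every local limit formed with screw motions preserving
$H(\kappa,b)$ lies in $H(\kappa,b)$. This holds for every sequence of heights
tending to infinity, so $E$ is asymptotic to $H(\kappa,b)$ by Lemma~\ref{close}.

For statement~(2), let $D$ be half of the annulus $M$, as in \ref{angle}.
Lemma~\ref{slide}, applied to both ends, gives heights $c_n'\to-\infty$ and
$c_n\to\infty$ at which $\phi$ tends to zero. By \eqref{trap}, on the slabs
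$\{c_n'\le z\le c_n\}$ the function $\theta$ differs from affine functions of
$z$ by amounts tending to zero. So $\theta$ is an affine function of $z$ on
$D$, and $M=D\cup\rho D$ is a helicoid.

For statement~(3), both ends are annular, so they are asymptotic to helicoids
$H(\kappa_\pm,b_\pm)$ with axes $Z$ and $Z^*$. Since $\partial_\theta$ is a
Killing field, the flux
\[
  \int_{M\cap\{z=c\}}\Big\langle\frac{\nabla z}{|\nabla z|},\,
  \partial_\theta\Big\rangle\,ds
\]
has the same value at all regular levels $c$. Letting $c\to\pm\infty$, we see
that the two helicoids have equal flux. The flux of $H(\kappa,b)$ is
\[
   2\int_0^\pi\frac{\kappa\sin^2r}{\sqrt{1+\kappa^2\sin^2r}}\,dr,
\]
which is strictly increasing in $\kappa$. Thus $\kappa_+=\kappa_-$, and
rotation through $b_+-b_-$ carries one helicoid to the other. \qed

\begin{remark}
The saving over \cite{HW} lies in what has to be known rather than in the
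number of printed lines, since we have written out the behavior of limits near
the axes. Bounded length and multiplicity one are needed only in
Lemma~\ref{close}, where the limit is already known to be a helicoid and each
takes a sentence to check. Like \cite{HW}, the argument does not decide whether
the two helicoids in statement~(3) coincide.
\end{remark}

\end{document}
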